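\documentclass{svjour2}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\mathop{\rm div}}
\begin{document}

\title{Is the exponential metric forced on Newtonian gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that five postulates of Newtonian character, which do not involve Einstein's equations, determine a single exact theory of instantaneous gravity coupled to relativistic matter. Its metric is the exponential metric, extended to moving sources. The field of matter without currents exists and is unique for any mass and shape, the energy is positive, and the active mass of a stationary system equals its energy. All ten post-Newtonian parameters take the values of General relativity. The Hamiltonian and the perihelion shift of two point masses are found to second post-Newtonian order for every mass ratio. They differ from Einstein's at that order, where no instantaneous theory of the kind considered can obey the principle of relativity.
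\end{abstract}

\section{Introduction}

Newton's gravitational potential acts without delay, can be superposed, and is defined only up to a function of time. Special relativity adds that every form of energy has mass. Martinis and Perkovi\'c \cite{MP} combined Newton's force with this mass-energy relation and were led to the exponential metric of Papapetrou and Yilmaz \cite{PY},
\[
ds^2=e^{-2u}c^2dt^2-e^{2u}d\vec x^{\,2},\qquad u=GM/c^2r .
\]
From it they recovered the three classical tests for a test body near a fixed centre. Their argument adopts the spatial factor $e^{2u}$ without deriving it, and it gives no field equation for moving sources.

Later work has gone further in two directions. Svidzinsky \cite{Svid} built a dynamical theory around a metric whose exponential form is fixed beforehand. Wallace \cite{Wallace} passed from Newtonian gravity to post-Newtonian gravity and General relativity by localizing rotational and conformal symmetries.

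In this paper we classify, without a weak field approximation, the instantaneous theories of a potential and a field of inertial frames. The outcome is the single theory
\begin{align}
ds^2&=e^{-2u}c^2dt^2-e^{2u}\,|d\vec x-\vec w\,dt|^2, \label{metric}\\
{\cal L}&=\frac{c^4}{16\pi G}\Big(\frac{e^{4u}\sigma^2}{c^2}-2|\nabla u|^2\Big). \label{action}
\end{align}
Here $\vec w$ is the velocity of the local inertial frames, $\sigma^2=\sigma_{ij}\sigma_{ij}$, and
\[
\sigma_{ij}=\partial_{(i}w_{j)}-\tfrac13\delta_{ij}\theta,\qquad
\theta=\dv\vec w,\qquad \omega_{ij}=\partial_{[i}w_{j]}
\]
are its shear, expansion and vorticity. We then solve this theory and find how far it agrees with General relativity.

\section{Gravitational field of moving masses}\label{field}

We describe gravity in Euclidean space, with absolute time, by a dimensionless potential $u(t,\vec x)$ and a velocity field $\vec w(t,\vec x)$. The postulates are the following.

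\begin{description}
\item[P1] \emph{Local special relativity.} Matter and light are minimally coupled to a Lorentzian metric whose components at an event are smooth functions of $u$ and $\vec w$ at that event. For $u=0$, $\vec w=0$ it is the Minkowski metric.

\item[P2] \emph{Action at a distance.} The action of the field is $\int{\cal L}\,d^3x\,dt$, where ${\cal L}$ is a smooth function of $u$, $\vec w$ and finitely many of their spatial derivatives. It contains no time derivatives, and no dimensional constants except $G$ and $c$.

\item[P3] \emph{Equivalence.} Both $ds^2$ and ${\cal L}\,d^3x\,dt$ keep their form under the following changes, in which $\vec w$ transforms as a velocity:

(a) $\vec x'=R\vec x+\vec\xi(t)$, $t'=t$, $u'=u$, for every constant orthogonal matrix $R$ and every $\vec\xi(t)$;

(b) $u'=u+\chi(t)$ for every $\chi(t)$, accompanied by a suitable change of units $dt'=f(t)dt$, $\vec x'=q(t)\vec x$ with $f,q>0$.

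\item[P4] \emph{Newton's law.} The linearized field of a uniformly moving point mass exists and vanishes at infinity. Two bodies which momentarily share a velocity $\vec V$ attract, in their common rest frame, with Newton's force. This is required to first order in $G$ and up to relative corrections $O(V^4/c^4)$.

\item[P5] \emph{Superposition.} The sum of two static vacuum potentials in a region, with $\vec w=0$, is again a static vacuum potential there.
\end{description}

We shall prove that \emph{(\ref{metric}), (\ref{action}) is the one and only theory obeying P1--P5, apart from the normalization of $u$ and a divergence in ${\cal L}$.} From now on $G=c=1$.

Consider first the metric. By P3(a) we can make $\vec w'$ vanish at any chosen event, and the metric there is then invariant under all $R$. Hence
\[
ds^2=N(u)^2dt^2-B(u)^2|d\vec x-\vec w\,dt|^2,\qquad N(0)=B(0)=1 .
\]
Under P3(b) we have $\vec w'=(q\vec w+\dot q\vec x)/f$, so that $d\vec x'-\vec w'dt'=q\,(d\vec x-\vec w\,dt)$. Invariance means $fN(u+\chi)=N(u)$ and $qB(u+\chi)=B(u)$ for all $u$. Setting $u=0$ gives $f=1/N(\chi)$ and $q=1/B(\chi)$. Thus $N$ and $B$ turn sums into products, and both are exponentials. If $N$ were constant, a body at rest would feel no force linear in the fields, contrary to P4. We may therefore normalize $u$ so that
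\begin{equation}
N=e^{-u},\qquad B=e^{\gamma u},\qquad f=e^{\chi},\qquad q=e^{-\gamma\chi},
\end{equation}
with an unknown constant $\gamma$.

Next consider ${\cal L}$. By P2 it equals $c^4/G$ times a function of dimension (length)$^{-2}$. A smooth function with this homogeneity is a polynomial in the derivatives, with exactly two derivatives in each term. By P3(a) it does not contain $\vec w$ undifferentiated, and it is a combination of $\Delta u$, $|\nabla u|^2$, $\sigma^2$, $\theta^2$ and $\omega^2$ with coefficients depending on $u$. Under P3(b),
\[
\nabla'=\frac{\nabla}{q},\quad \sigma'=\frac{\sigma}{f},\quad \omega'=\frac{\omega}{f},\quad
\theta'=\frac{\theta-3\gamma\dot\chi}{f},\quad d^3x'dt'=fq^3d^3x\,dt .
\]
The first two coefficients must then be proportional to $e^{(\gamma-1)u}$, and the last three to $e^{(3\gamma+1)u}$. Since $\dot\chi$ is arbitrary, $\theta^2$ can occur only if $\gamma=0$. An integration by parts removes $\Delta u$ and leaves
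\begin{equation}
8\pi{\cal L}=-\kappa\,e^{(\gamma-1)u}|\nabla u|^2
+e^{(3\gamma+1)u}\big(a\,\sigma^2+b\,\theta^2+d\,\omega^2\big),\qquad \gamma b=0, \label{general}
\end{equation}
with constants $\kappa,a,b,d$.

To apply P4 we expand the Lagrangian $-m\,ds/dt$ of a particle to first order in the fields. With $\Gamma=(1-v^2)^{-1/2}$ it is
\begin{equation}
-m/\Gamma+m\Gamma\big[(1+\gamma v^2)u-\vec v\cdot\vec w\big]. \label{lin}
\end{equation}
For a Fourier mode, with $\vec w$ split into transverse and longitudinal parts, the quadratic part of (\ref{general}) is
\[
k^2\Big(-\kappa|u|^2+\frac{|w_T|^2}{\tau}+\frac{|w_L|^2}{\lambda}\Big),\qquad
\frac1\tau=\frac{a+d}{2},\quad \frac1\lambda=\frac{2a}{3}+b .
\]
A moving point mass is a source for all three parts, so P4 forbids any of the three coefficients to vanish. The inverse transforms of $4\pi/k^2$ and $4\pi k_ik_j/k^4$ are $1/r$ and $(\delta_{ij}-n_in_j)/2r$, where $\vec n=\vec r/r$. The field of a mass $m_2$ with velocity $\vec V$ is therefore
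\begin{equation}
u=\frac{m_2\Gamma(1+\gamma V^2)}{\kappa r},\qquad
\vec w=\frac{m_2\Gamma}{2r}\big[(\tau+\lambda)\vec V+(\tau-\lambda)(\vec n\cdot\vec V)\vec n\big]. \label{linfield}
\end{equation}
A mass $m_1$ with the same velocity has, by (\ref{lin}), the interaction Lagrangian
\begin{equation}
L_{12}=\frac{m_1m_2\Gamma^2}{r}\Big[\frac{(1+\gamma V^2)^2}{\kappa}
-\frac{\tau+\lambda}{2}V^2-\frac{\tau-\lambda}{2}(\vec n\cdot\vec V)^2\Big]. \label{L12}
\end{equation}
To first order in $G$ the fields are constant along its path, so the force on it is $\nabla L_{12}$.

In the rest frame the separation is $r'$, where $r'^2=r^2+\Gamma^2(\vec r\cdot\vec V)^2$. A force $\vec F'$ on a body at rest there has components $F_\parallel=F'_\parallel$ and $F_\perp=F'_\perp/\Gamma$ in our frame. Newton's force thus becomes the gradient of
\begin{equation}
\frac{m_1m_2}{\Gamma r'}=\frac{m_1m_2}{r}\Big[1-\frac12V^2-\frac12(\vec n\cdot\vec V)^2+O(V^4)\Big]. \label{boost}
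\end{equation}
Comparison with (\ref{L12}) shows that P4 is equivalent to $\kappa=1$, $\tau=2\gamma+2$ and $\lambda=2\gamma+1$. These are the known conditions for the absence of preferred frame effects \cite{WN}. In terms of (\ref{general}) they read
\begin{equation}
\kappa=1,\qquad a+d=\frac1{\gamma+1},\qquad \frac{2a}{3}+b=\frac1{2\gamma+1}. \label{cond}
\end{equation}
Equations (\ref{general}) and (\ref{cond}) list all theories obeying P1--P4.

Finally, the static vacuum equation of (\ref{general}) is
\[
\Delta u+\tfrac12(\gamma-1)|\nabla u|^2=0 .
\]
It has nonconstant local solutions, since for $\gamma\ne1$ it says that $e^{(\gamma-1)u/2}$ is harmonic. By P5 the function $2u$ is a solution whenever $u$ is, which forces $\gamma=1$. Then $b=0$, and (\ref{cond}) gives $a=1/2$ and $d=0$. This is (\ref{metric}), (\ref{action}). Conversely, the same calculations show that this theory obeys P1--P5, and the proof is complete.

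The classification has two further consequences.

First, \emph{the spatial factor can be obtained without P5.} Suppose instead that $R$ in P3(a) may depend on time. This shifts $\omega$ by an arbitrary function of time and only rotates $\sigma$, so it amounts to $d=0$. For $\gamma\ne0$, equation (\ref{cond}) gives
\[
d=\frac{\gamma-1}{2(\gamma+1)(2\gamma+1)} .
\]
Exactly two theories remain. One is (\ref{metric}), (\ref{action}). The other has flat space, with $\gamma=0$, $a=1$, $b=1/3$, and its static part is Einstein's second theory of 1912 \cite{E1912}.

Second, \emph{no theory obeying P1--P3 satisfies P4 through order $V^4$.} Indeed, (\ref{boost}) contains the term $\frac38(\vec n\cdot\vec V)^4$, whereas (\ref{L12}) is at most quadratic in $\vec n$.

The use of constant shifts of the potential to obtain exponentials goes back to Rastall \cite{Rastall}. Broekaert \cite{Broek} used the principle of relativity to fix the strength of a velocity field like $\vec w$, to first order in that field and with $\gamma=1$ given.

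\section{Effective masses and the mass-energy relation}\label{masses}

We write the variation of the matter action as $\int(s\,\delta u-\vec j\cdot\delta\vec w)\,d^3x\,dt$. The exact field equations are then
\begin{equation}
-\Delta u=4\pi s+e^{4u}\sigma^2,\qquad \dv(e^{4u}\sigma)=-8\pi\vec j . \label{eqs}
\end{equation}
A particle with bare mass $m$ and canonical momentum $\vec p$ has the Hamiltonian $h+\vec p\cdot\vec w$ and the effective mass $\mu$, where
\begin{equation}
h=\sqrt{m^2e^{-2u}+p^2e^{-4u}},\qquad
\mu=-\frac{\partial h}{\partial u}=h+\vec p\cdot\frac{\partial h}{\partial\vec p}. \label{mu}
\end{equation}
For $\vec p=0$ both equal $me^{-u}$, the rest value of the Hamiltonian of \cite{MP}. The function $h$ is positive, decreasing and convex in $u$, being the Euclidean norm of a pair of nonnegative, nonincreasing convex functions, the first of them strictly decreasing.

In this section matter is a collisionless gas. Its distribution $F(\vec x,\vec p,m)\ge0$ is bounded and has compact support in $\mathbb R^6\times(0,\infty)$. With $\langle A\rangle=\int AF\,d^3p\,dm$ we have $s=\langle\mu\rangle$ and $\vec j=\langle\vec p\rangle$. We seek $u$ and the components of $\vec w$ in the Banach space $X$ of continuous functions vanishing at infinity whose gradients lie in $L^2\cap L^4$. By Sobolev's inequalities the norm of $X$ controls the maximum of the function. We shall prove three statements.

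\begin{enumerate}
\item[(i)] \emph{If $\vec j=0$, then (\ref{eqs}) has exactly one solution, whatever the mass and shape of the source. It has $\vec w=0$, and $u$ is the Newtonian potential of the effective masses.}

\item[(ii)] \emph{Take any $F$, and replace $(m,\vec p)$ for all particles by $(m,\eta\vec p)$, or for all particles by $(\eta^2m,\eta^3\vec p)$. For small $|\eta|$ there is exactly one solution near that for $\eta=0$, and it is a power series in $\eta$ convergent in $X$.}

\item[(iii)] \emph{Consider a smooth solution of the coupled field and particle equations in which $u$, $\vec w$ and their time derivatives are $O(1/r)$, with gradients $O(1/r^2)$. The positive energy}
\begin{equation}
H=\int\langle h\rangle+K+W,\quad K=\frac1{16\pi}\int e^{4u}\sigma^2,\quad W=\frac1{8\pi}\int|\nabla u|^2 \label{energy}
\end{equation}
\emph{is conserved, and the active mass $M=-\frac1{4\pi}\oint_\infty\nabla u\cdot d\vec S$ obeys}
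\begin{equation}
M=H+\frac{d}{dt}\int\vec x\cdot\vec j . \label{virial}
\end{equation}
\end{enumerate}

The first scaling in (ii) describes slow motion in a field of any strength. The second is the post-Newtonian expansion, with $\eta=1/c$.

For (i) we use the identity
\begin{equation}
\int\sigma^2=\frac12\int|\nabla\vec w|^2+\frac16\int\theta^2 . \label{korn}
\end{equation}
Multiplying the second equation of (\ref{eqs}) by $\vec w$ and integrating gives $2K=\int\vec j\cdot\vec w$. If $\vec j=0$, then $\sigma=0$, and $\vec w=0$ by (\ref{korn}).

The functional $W+\int\langle h\rangle$ is strictly convex and coercive on $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$, and it is lower semicontinuous by Fatou's lemma. So it has a unique minimizer. Replacing $u$ by $\max(u,0)$ does not increase the functional, and hence the minimizer is nonnegative. It follows that $s$ is bounded and that $-\Delta u=4\pi s$. As the potential of a bounded density of compact support, $u$ lies in $X$ and has $\nabla u\in L^2\cap L^\infty$. Any two solutions satisfy
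\[
\int|\nabla(u_1-u_2)|^2=4\pi\int\big(s(u_1)-s(u_2)\big)(u_1-u_2)\le0,
\]
so they coincide. This proves (i). In particular, outside a spherical source without currents $u=M/r$ exactly, which gives the metric of \cite{MP}.

For (ii) we introduce
\[
{\cal N}\rho=\int\frac{\rho(\vec y)}{|\vec x-\vec y|}\,d^3y,\qquad
{\cal G}\vec j=\int\frac{7\vec j(\vec y)+(\vec n\cdot\vec j(\vec y))\,\vec n}{2|\vec x-\vec y|}\,d^3y ,
\]
where $\vec n$ is the direction of $\vec x-\vec y$. The calculation leading to (\ref{linfield}), with $\tau=4$ and $\lambda=3$, shows that $\dv\sigma({\cal G}\vec j)=-8\pi\vec j$. By the Hardy--Littlewood--Sobolev inequality both operators map $L^1\cap L^2$ boundedly into $X$. Equations (\ref{eqs}) are equivalent to
\begin{equation}
u={\cal N}\Big[s+\frac{e^{4u}\sigma^2}{4\pi}\Big],\qquad
\vec w={\cal G}\Big[e^{-4u}\vec j+\frac{\sigma\nabla u}{2\pi}\Big]. \label{integral}
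\end{equation}
Products of two functions in $L^2\cap L^4$ lie in $L^1\cap L^2$, and $p/m$ is bounded on the support of $F$. The right sides are therefore analytic maps of $(\eta,u,\vec w)$ near $(0,u_0,0)$, where $u_0$ is the solution (i) for $\eta=0$.

At this point the linearized equations decouple. With $Q=-\partial s/\partial u\ge0$ they are
\[
\delta u+{\cal N}[Q\,\delta u]=\phi,\qquad
\delta\vec w-\frac1{2\pi}{\cal G}[\sigma(\delta\vec w)\nabla u_0]=\vec\Phi .
\]
For $\psi=\delta u-\phi$ and $\vec z=\delta\vec w-\vec\Phi$ they become
\[
-\Delta\psi+4\pi Q\psi=-4\pi Q\phi,\qquad
-\dv\big(e^{4u_0}\sigma(\vec z)\big)=4e^{4u_0}\sigma(\vec\Phi)\nabla u_0 .
\]
For data in $X$ the right sides lie in $L^{6/5}$. The Lax--Milgram lemma and (\ref{korn}) give unique solutions in $\dot H^1$. Then $Q\,\delta u$ and $\sigma(\delta\vec w)\nabla u_0$ lie in $L^1\cap L^2$, so these solutions belong to $X$. The linearization is thus invertible, and the analytic implicit function theorem proves (ii).

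For (iii), note that (\ref{eqs}) makes the Hamiltonian
\begin{equation}
\int\big(\langle h\rangle+\vec j\cdot\vec w\big)-K+W \label{ham}
\end{equation}
stationary in $u$ and $\vec w$. Its time derivative therefore receives nothing from the fields, and by Hamilton's equations it receives nothing from the particles. Since $\int\vec j\cdot\vec w=2K$, its value is $H$.

Hamilton's equations and (\ref{mu}) also give
\[
\frac{d}{dt}\int\vec x\cdot\vec j=\int\big(s-\langle h\rangle\big)
+\int\big[s\,\vec x\cdot\nabla u-\vec j\cdot(\vec x\cdot\nabla\vec w-\vec w)\big].
\]
Under $u\to u(\alpha\vec x)$, $\vec w\to\alpha^{-1}\vec w(\alpha\vec x)$ we have $K\to\alpha^{-3}K$ and $W\to\alpha^{-1}W$. The surface terms of this variation vanish by the assumed decay. Stationarity of (\ref{ham}) at $\alpha=1$ then shows that the last integral is $3K-W$. The first equation of (\ref{eqs}) gives $M=\int s+4K$, and (\ref{virial}) follows.

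For a stationary system (\ref{virial}) reads $H=Mc^2$ in ordinary units. The mass-energy relation, a premise in \cite{MP}, is thus an exact consequence of P1--P5, with the energy of the field included.

\section{Gravitational two body problem}\label{two}

We now obtain the dynamics of a binary with any mass ratio through second post-Newtonian (2PN) order. As usual in such calculations \cite{SJ}, the bodies are point masses with analytic regularization, and effects of internal structure are discarded. Scale-free self-fields are set to zero, and a singular homogeneous function is read as the homogeneous distribution of the same parity.

With the second scaling of (ii), $u=O(\eta^2)$ and $\vec w=O(\eta^3)$, and we need (\ref{ham}) through $\eta^8$. To this order
\[
K=\frac1{16\pi}\int\sigma^2+\frac1{4\pi}\int u\sigma^2 .
\]
Without the last term $u$ and $\vec w$ decouple, and contribute stationary values $H_u$ and $H_w$. The last term is already of order $\eta^8$, so it can be evaluated on the lowest order fields. Hence
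\[
H=H_u+H_w+H_{uw},\qquad H_{uw}=-\frac1{4\pi}\int u\sigma^2 .
\]
Below, $r$ and $\vec n$ are the length and direction of $\vec x_1-\vec x_2$, while $r_a$ and $\vec n_a$ are those of $\vec x-\vec x_a$.

In the scalar part $u=\mu_1/r_1+\mu_2/r_2$. The potentials at the bodies are $u_1=\mu_2/r$ and $u_2=\mu_1/r$, and $W=ru_1u_2$. So $H_u$ is the stationary value of $h_1(u_1)+h_2(u_2)+ru_1u_2$. To the required order,
\begin{gather*}
h_a=E_a-s_au_a+\tfrac12q_au_a^2-\tfrac16m_au_a^3,\qquad E_a=\sqrt{m_a^2+p_a^2},\\
s_a=m_a+\frac{3p_a^2}{2m_a}-\frac{5p_a^4}{8m_a^3},\qquad q_a=m_a+\frac{9p_a^2}{2m_a}.
\end{gather*}
Expanding about $u_1=s_2/r$, $u_2=s_1/r$ gives
\begin{equation}
H_u=E_1+E_2-\frac{s_1s_2}{r}+\frac{q_1s_2^2+q_2s_1^2}{2r^2}
-\frac{m_1m_2(m_1^2+6m_1m_2+m_2^2)}{6r^3}. \label{Hu}
\end{equation}

In the vector part $\vec w=\vec w_1+\vec w_2$, with $\vec w_a=[7\vec p_a+(\vec n_a\cdot\vec p_a)\vec n_a]/2r_a$, and
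\begin{equation}
H_w=\vec p_1\cdot\vec w_2(\vec x_1)=\frac{7\vec p_1\cdot\vec p_2+(\vec n\cdot\vec p_1)(\vec n\cdot\vec p_2)}{2r}. \label{Hw}
\end{equation}

For $H_{uw}$ we take $u=m_1/r_1+m_2/r_2$ and $\sigma=\sigma_1+\sigma_2$. Up to sign, $\sigma_a=\sigma(\vec w_a)$ is the Bowen--York tensor \cite{BY}:
\[
\sigma_a=-\frac{3}{2r_a^2}\big[\vec p_a\otimes\vec n_a+\vec n_a\otimes\vec p_a-(1-\vec n_a\otimes\vec n_a)(\vec n_a\cdot\vec p_a)\big].
\]
Direct differentiation gives
\begin{align*}
\sigma_2^2&=\frac{9\,[p_2^2+2(\vec n_2\cdot\vec p_2)^2]}{2r_2^4}=\Delta A, &
A&=\frac{9\,[2p_2^2-(\vec n_2\cdot\vec p_2)^2]}{4r_2^2},\\
\dv\frac{\sigma_1}{r_1}&=\frac{3\,[\vec p_1+(\vec n_1\cdot\vec p_1)\vec n_1]}{2r_1^4}=\frac3{16}\dv\sigma(\vec Z), &
\vec Z&=\frac{9\vec p_1+2(\vec n_1\cdot\vec p_1)\vec n_1}{r_1^2}.
\end{align*}
These identities also hold for the distributions. Both sides are even and of degree $-4$, and a contact term of that degree would be odd. Integration by parts yields
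\[
\int\frac{\sigma_2^2}{r_1}=-4\pi A(\vec x_1),\qquad
\int\frac{\sigma_{1ij}\sigma_{2ij}}{r_1}=-\frac3{16}\int\vec Z\cdot\dv\sigma_2=\frac{3\pi}{2}\,\vec p_2\cdot\vec Z(\vec x_2),
\]
while $\int\sigma_1^2/r_1$ is a scale-free self term. Therefore
\begin{equation}
H_{uw}=m_1\Big[A(\vec x_1)-\frac34\,\vec p_2\cdot\vec Z(\vec x_2)\Big]+(1\leftrightarrow2). \label{Huw}
\end{equation}

Let the total momentum vanish, and choose units with $m_1+m_2=1$. We put $\nu=m_1m_2$, $\vec p_1=-\vec p_2=\nu\vec p$, $p_r=\vec n\cdot\vec p$ and $H=1+\nu(H_0+H_1+H_2)$. Then $H_{uw}=\nu^2(45p^2-3p_r^2)/4r^2$, and the sum of (\ref{Hu})--(\ref{Huw}) gives
\begin{align}
H_0&=\frac{p^2}{2}-\frac1r,\nonumber\\
H_1&=-\frac{1-3\nu}{8}p^4-\frac{(3+\nu)p^2+\nu p_r^2}{2r}+\frac1{2r^2},\nonumber\\
H_2&=\frac{1-5\nu+5\nu^2}{16}p^6+\frac{5-20\nu-8\nu^2}{8r}p^4\nonumber\\
&\quad+\frac{(9+24\nu)p^2-3\nu p_r^2}{4r^2}-\frac{1+4\nu}{6r^3}. \label{H2}
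\end{align}
The sum $H_0+H_1$ is the Einstein--Infeld--Hoffmann Hamiltonian for every $\nu$. In General relativity the next term is, in ADM coordinates \cite{DS,SJ},
\begin{align}
H_2^{GR}&=\frac{1-5\nu+5\nu^2}{16}p^6+\frac{(5-20\nu-3\nu^2)p^4-2\nu^2p^2p_r^2-3\nu^2p_r^4}{8r}\nonumber\\
&\quad+\frac{(5+8\nu)p^2+3\nu p_r^2}{2r^2}-\frac{1+3\nu}{4r^3}. \label{H2GR}
\end{align}

\section{Motion of the perihelion}

We show next that the difference between (\ref{H2}) and (\ref{H2GR}) is observable. Let $\epsilon=(H-1)/\nu<0$ and $l=r|\vec n\times\vec p|$ be the reduced energy and angular momentum. The shift per revolution in General relativity is \cite{DS}
\begin{equation}
\frac{\Delta\varphi_{GR}}{2\pi}=\frac3{l^2}+\Big(\frac{15}2-3\nu\Big)\frac{\epsilon}{l^2}
+\Big(\frac{105}4-\frac{15}2\nu\Big)\frac1{l^4}. \label{kGR}
\end{equation}
The angle swept in one radial period is $-\partial_l\oint p_r\,dr$. At fixed $\epsilon$ and $l$, the perturbation $\delta H=H_2-H_2^{GR}$ changes $\oint p_r\,dr$ by $-\oint\delta H\,dt$. It therefore adds $\partial_l\oint\delta H\,dt$ to the shift, and the integral may be taken over a Kepler orbit.

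With $y=1/r$, such an orbit has $p^2=2(\epsilon+y)$ and $p_r^2=p^2-l^2y^2$, so that
\[
\delta H=-(1+\nu)\Big(\frac{\epsilon y^2}2+\frac{5y^3}{12}\Big)+\frac94\nu l^2y^4
-\nu^2l^2\Big(2\epsilon y^3+2y^4-\frac38l^2y^5\Big).
\]
Moreover $dt=d\varphi/ly^2$ and $y=(1+e\cos\varphi)/l^2$, with $e^2=1+2\epsilon l^2$. For $n=2,3,4,5$ the values of $\frac1{2\pi}\oint y^ndt$ are
\[
\frac1l,\qquad\frac1{l^3},\qquad\frac{3+2\epsilon l^2}{2l^5},\qquad\frac{5+6\epsilon l^2}{2l^7}.
\]
It follows that
\[
\frac1{2\pi}\oint\delta H\,dt=-\frac{4-14\nu+23\nu^2}{8}\,\frac{\epsilon}{l}
-\Big(\frac5{12}-\frac{71}{24}\nu+\frac{33}{16}\nu^2\Big)\frac1{l^3}.
\]
Differentiating and adding (\ref{kGR}), we obtain the shift through 2PN order:
\begin{equation}
\frac{\Delta\varphi}{2\pi}=\frac3{l^2}+\Big(8-\frac{19}4\nu+\frac{23}8\nu^2\Big)\frac{\epsilon}{l^2}
+\Big(\frac{55}2-\frac{131}8\nu+\frac{99}{16}\nu^2\Big)\frac1{l^4}. \label{shift}
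\end{equation}
The first term is the result of \cite{MP}, now valid for any mass ratio. Since $4-14\nu+23\nu^2$ has no real zero, there is no mass ratio for which the functions (\ref{shift}) and (\ref{kGR}) coincide.

The case $\nu=0$ can be checked against the orbit equation of \cite{MP},
\[
u''+u=e^{2u}/l^2+2(u'^2+u^2).
\]
A circular orbit has $l^{-2}=(u-2u^2)e^{-2u}$ and $\epsilon=-u/2+O(u^2)$. Linearizing about it gives
\[
\frac{\Delta\varphi}{2\pi}=(1-6u+4u^2)^{-1/2}-1=3u+\frac{23}2u^2+O(u^3),
\]
in agreement with (\ref{shift}).

\section{Light deflection and the other weak field tests}

We show finally that \emph{all ten parametrized post-Newtonian (PPN) parameters are those of General relativity.} For any matter, variation of (\ref{metric}) gives
\[
s=e^{2u}({\cal E}+T),\qquad \vec j=e^{4u}\vec J .
\]
Here ${\cal E}$, $\vec J$ and $T$ are the energy density, momentum density and trace of the stress measured by an observer with velocity $\vec w$.

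Take a perfect fluid with rest mass density $\rho$, specific internal energy $\Pi$, pressure $P$ and velocity $\vec v$. Put $U={\cal N}\rho$, and count $U$, $v^2$, $\Pi$ and $P/\rho$ as $O(\eta^2)$. To the accuracy needed,
\[
s=\rho(1+2U+\Pi+2v^2)+3P,\qquad \vec j=\rho\vec v .
\]
In (\ref{integral}) the term $\sigma^2$ first affects $u$ at order $\eta^6$, and $\sigma\nabla u$ first affects $\vec w$ at order $\eta^5$. Hence
\[
u=U+2\Phi_1+2\Phi_2+\Phi_3+3\Phi_4,\qquad w_i=\tfrac72V_i+\tfrac12W_i .
\]
The potentials $\Phi_1,\dots,\Phi_4$ and $V_i$ are obtained by applying ${\cal N}$ to $\rho v^2$, $\rho U$, $\rho\Pi$, $P$ and $\rho v_i$, and $W_i=\int\rho\,(\vec n\cdot\vec v)\,n_i\,|\vec x-\vec y|^{-1}d^3y$. Substitution in (\ref{metric}) gives
\begin{align}
ds^2={}&\big(1-2U+2U^2-4\Phi_1-4\Phi_2-2\Phi_3-6\Phi_4\big)dt^2\nonumber\\
&+(7V_i+W_i)\,dx^idt-(1+2U)\,d\vec x^{\,2}.
\end{align}
This is the post-Newtonian metric of General relativity in the standard gauge \cite{Will}. Thus $\beta=\gamma=1$, and the other eight parameters vanish.

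The deflection $4GM/c^2r_{min}$ and the red shift found in \cite{MP} are special cases. To this order the time delay, the geodetic precession, the dragging of frames and the absence of a Nordtvedt effect also follow. Frame dragging is carried by $\vec w$ and is absent from the diagonal exponential metric.

\section{Conclusion}

For gravity described by a potential and a velocity field, P1--P5 leave one theory and no free parameter. The exponential metric, including its spatial part, and the mass-energy relation are both derived. The agreement with General relativity extends from three tests around a fixed centre to the whole first post-Newtonian order.

Theories with an exponential static metric and Einstein's post-Newtonian limit were proposed by Rastall \cite{Rastall} and Svidzinsky \cite{Svid}. The static equation for matter at rest in Sect.~\ref{masses} already appears in \cite{Svid}, where an action with propagating fields is fixed by constant rescalings together with approximate gauge and Lorentz invariance. Time-dependent dilations and changes of the unit of time appear in the construction of Wallace \cite{Wallace}, along with time-dependent rotations and special conformal transformations. The last two symmetries are not among our postulates. The variables in (\ref{metric}) are close to those of Kol and Smolkin \cite{KS}, and the shear term in (\ref{action}) is the kinetic term of kinetic-conformal Ho\v rava gravity \cite{BR}. Other elliptic models have been obtained by truncating Einstein's equations \cite{Isenberg,FJS}. The contributions of the present paper are the classification and uniqueness proof of Sect.~\ref{field}, the exact statements (i)--(iii) for the resulting theory, and formulas (\ref{H2}) and (\ref{shift}). We have not treated the existence of the time evolution.

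Uniqueness also shows where this Newtonian programme ends. The principle of relativity fails at order $V^4/c^4$, so (\ref{shift}) refers to a binary at rest in the preferred frame. The strong static field has a throat in place of a horizon \cite{Boonserm}. The field has no degrees of freedom of its own and $H$ is conserved, so the theory cannot account for gravitational waves or for the orbital decay of binary pulsars \cite{Kramer}. Under P1--P5, the claim of \cite{MP} that effective masses explain the tests of General relativity holds throughout the first post-Newtonian order and fails at the next.

\end{document}
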